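\documentclass[amsmath,amssymb,pre,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\cl}{c_{\rm lim}}
\newcommand{\gon}{\gamma_{\rm on}}

\begin{document}

\title{Monotone Fronts and the Pulse-to-Front Transition in a Parametrically Driven Ginzburg-Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical continuation indicates that pulses of the parametrically driven Ginzburg-Landau equation turn into a pair of fronts at a particular value $\cl$ of the diffusion coefficient $c$. We prove that this transition occurs, with no hypothesis on the front and no computer assistance. In an explicit parameter region the stationary equation becomes a cooperative system when written in oblique coordinates. This yields a stationary front for every $c>0$, at suitable damping and driving. Within that region, and among monotone fronts, we prove the conjectured uniqueness of $\cl$. Just outside the region the front has an oscillatory tail and generates a branch of long pulses with infinitely many turning points. For large $\cl$ every second segment of the branch is stable, and the number of these coexisting stable pulses grows logarithmically as $c\to\cl$.
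\end{abstract}

\maketitle

\section{Introduction}

Parametric forcing sustains localised structures in vibrated fluid and granular layers, in magnets and in optical resonators. When both dispersion and diffusion matter, the amplitude of the oscillations is modelled by the equation
\begin{equation}
i\psi_t+(1-ic)\psi_{xx}+2|\psi|^2\psi-\psi=h\psi^*-i\gamma\psi .
\label{GL}
\end{equation}
Here $c>0$ is the diffusion coefficient, $\gamma>0$ the damping and $h$ the driving strength. We write $m=\sqrt{h^2-\gamma^2}$ and assume $0<m<1$. The zero solution is then stable and coexists with two flat solutions (up to sign), with $2|\psi|^2=1\pm m$. We call the upper one the plateau.

For $c=0$, Eq.(\ref{GL}) has an explicit soliton, stable in part of the parameter plane \cite{BBK}. Barashenkov, Cross and Malomed \cite{BCM} continued it numerically in $c$, for $\gamma=0.5$ and $h=0.8$. They found a succession of turning points, with stability changing at each, which accumulate at a value $\cl$. There the pulse becomes a long plateau bounded by two fronts. They conjectured that, for given $h$ and $\gamma$, a stationary front exists for only one value of $c$. The difficulty in proving any of this lies in the front: the stationary equation is a four-dimensional system with no known first integral or explicit heteroclinic orbit.

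The aim of this paper is to construct the front, for every value of the diffusion coefficient, and to derive the transition from it. Let
\begin{equation}
T=\frac{c\gamma-1-2m}{\sqrt{1+c^2}},\qquad G=2\sqrt{m(1+m)} .
\label{TG}
\end{equation}
We call $(c,\gamma,h)$ {\it admissible\/} if $2/5\le m<1$ and $T\ge G$. The last inequality says that the spatial decay to the plateau is non-oscillatory. A {\it front\/} is a stationary solution which tends to zero as $x\to-\infty$ and to the plateau as $x\to+\infty$. It is {\it monotone\/} if its derivative stays in a certain sector of the complex plane, of opening $\arctan c$, defined in Eq.(\ref{K}) below.

\begin{theorem}
(a) For given $\gamma$ and $h$ there is at most one $c$ for which $(c,\gamma,h)$ is admissible and Eq.(\ref{GL}) has a monotone front. This front is unique up to translation, its modulus and phase are nondecreasing, and $m>3/7$. For given $c$ and $\gamma$ there is likewise at most one such $h$, denoted $h_M(c,\gamma)$. The function $h_M$ is smooth, and $\partial h_M/\partial c<0$.

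(b) For every $c>0$, the set of $\gamma$ for which $h_M(c,\gamma)$ is defined contains all $\gamma\ge 3/c+\sqrt{8(1+c^{-2})}$. It has a least element $\gon(c)$, at which $T=G$. The front and the function $h_M$ continue smoothly to $\gamma$ slightly below $\gon(c)$, and there $0<T<G$.
\end{theorem}

We call a front {\it spectrally stable\/} if its spectrum in $\re\lambda\ge0$ consists of a simple eigenvalue at the origin.

\begin{theorem}
Fix any $\cl>0$. Let $\gamma<\gon(\cl)$ be sufficiently close to $\gon(\cl)$, and let $h=h_M(\cl,\gamma)$. Put $a=\sqrt{(G+T)/2}$ and $b=\sqrt{(G-T)/2}$, evaluated at $c=\cl$.

(a) For all large $L$, Eq.(\ref{GL}) with $c=c(L)$ has an even stationary pulse, made of the front and its mirror image a distance $2L(1+c^2)^{1/4}$ apart. The branch is smooth and
\begin{equation}
c(L)-\cl=\Lambda e^{-2aL}\cos(2bL+\phi)+O(e^{-3aL}),
\label{snake}
\end{equation}
with constants $\Lambda>0$ and $\phi$. The expansion may be differentiated twice. In particular, the branch has infinitely many nondegenerate turning points.

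(b) Near the origin the pulse has just two eigenvalues: the translational zero, and a real eigenvalue $\lambda_L=-[\Lambda_1+o(1)]\,c'(L)$ with $\Lambda_1>0$. Pulses with $c'(L)<0$ are unstable. If the front is spectrally stable, pulses with $c'(L)>0$ are asymptotically stable up to translation.

(c) There is $c_0$ such that the front is spectrally stable whenever $\cl\ge c_0$. The branch then carries infinitely many stable pulses at $c=\cl$, and
\begin{equation}
\frac{b}{2\pi a}\ln\frac{1}{|c-\cl|}+O(1)
\label{count}
\end{equation}
stable pulses at nearby $c\neq\cl$.
\end{theorem}

The paper is laid out as follows. Section \ref{sector} uncovers the cooperative structure. In section \ref{fronts} we embed the front in a family of auxiliary travelling waves and find where their speed changes sign. Section \ref{contin} determines how the speed responds to $h$ and $c$, and section \ref{diagram} deduces Theorem 1. Theorem 2 is proved in section \ref{pulses}. Section \ref{concl} states what remains open.

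Before starting, we indicate how this work relates to earlier results. A bifurcation curve of the form (\ref{snake}) is now called collapsed snaking; see the review \cite{review}. It has been studied numerically and asymptotically for forced Ginzburg-Landau equations \cite{BYK,Alnahdi} and for optical parametric oscillators \cite{Parra}. Knobloch and Wagenknecht \cite{KW} proved that it occurs in reversible systems, {\it assuming\/} a generic heteroclinic cycle with a saddle-focus. The spectra of front-back pairs were analysed, also under hypotheses on the fronts, in \cite{SS}. Section \ref{pulses} follows the ideas of these two papers and of Lin \cite{Lin}. Rigorous results for Eq.(\ref{GL}) near the Schr\"odinger limit \cite{KS} concern solitons and their complexes, which have no plateau. Snaking over a periodic pattern has been proved with computer assistance for the Swift-Hohenberg and Gray-Scott equations \cite{BDL}. Finally, the principle that real spatial exponents may permit comparison arguments is familiar from scalar fourth-order equations \cite{PT}. To our knowledge the sector inequalities, the threshold inequality and the monotonicity in $c$ obtained below are new.

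\section{Flat solutions and sector inequalities}
\label{sector}

Let $c=\cot\beta$ and $\sqrt2\,\psi=e^{-i\pi/4}U$, and measure $x$ in units of $(1+c^2)^{1/4}$. Eq.(\ref{GL}) becomes
\begin{equation}
U_t=e^{i\beta}\,[U_{xx}+f(U)],\qquad
f(U)=e^{-i\beta}\{[i(N-1)-\gamma]U+hU^*\},\qquad N=|U|^2 .
\label{U}
\end{equation}
We allow $0\le\beta<\pi/2$, so the purely diffusive limit $\beta=0$ is included. The complex plane is regarded as $\mathbb R^2$, with $\langle v,w\rangle=\re (v^*w)$. We use the abbreviations
\[
C=\cos\beta,\quad S=\sin\beta,\quad \nu=\frac\pi2-\beta,\quad \Gamma=\sqrt{1+\gamma^2},\quad
\chi=\arctan\frac1\gamma,\quad \tau=\arctan\frac m\gamma,\quad \delta=\frac{\chi+\tau}{2}.
\]
In this notation $T=\gamma C-(1+2m)S$.

\subsection{Stability and spatial exponents of the flat solutions}

The zeros of $f$ are $0$, $\pm U_+$ and $\pm U_-$, where $U_\pm=\sqrt{1\pm m}\,e^{\pm i\tau/2}$. The derivative of $f$ is
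\begin{equation}
f'(U)w=Aw+Bw^*,\qquad A=e^{-i\beta}[i(2N-1)-\gamma],\qquad B=e^{-i\beta}(h+iU^2).
\label{AB}
\end{equation}
Its trace is $2\re A$ and its determinant is $|A|^2-|B|^2$. Note that
\begin{equation}
h+iU_\pm^2=h\,\frac{\gamma+i}{\gamma\mp im},\qquad\mbox{so that}\qquad h+iU_+^2=\Gamma e^{2i\delta}.
\label{Bplus}
\end{equation}
At $U=0$ the trace is $-2(\gamma C+S)$ and the determinant is $1-m^2$. At $U_+$ they are $-2T$ and $G^2$. At $U_-$ the determinant is $-4m(1-m)<0$.

Let $T>0$. Then $f'(0)$ and $f'(U_+)$ are stable matrices, while $f'(U_-)$ has a positive eigenvalue. For a perturbation of $0$ or $U_+$ with wavenumber $k$, the linearisation of (\ref{U}) has trace $-2(\gamma+Ck^2)<0$ and determinant $k^4-2k^2\re A+\det f'>0$. Both backgrounds are therefore stable in time, and hyperbolic as equilibria of the stationary equation.

Stationary perturbations of $U_+$ proportional to $e^{-\kappa x}$ satisfy $\kappa^4-2T\kappa^2+G^2=0$. The exponents are real for $T\ge G$. For $0<T<G$ they are $\pm(a\pm ib)$, with $a$ and $b$ as in Theorem 2.

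\subsection{An invariant sector}

Let $\cal R$ be the set of parameters with $T\ge G$ and $2/5\le m<1$, together with the segment $\beta=0$, $\gamma=3$, $0<m<1$. (The segment also has $T\ge G$; it will serve to fix a sign.) In $\cal R$ we have $\gamma>1$, $\tan\tau\le m/G<8^{-1/2}<\tan(\pi/8)$ and $\tan\nu>1/\gamma$. Hence
\begin{equation}
\tau<\chi<\nu,\qquad \chi+2\tau<\pi/2 .
\label{angles}
\end{equation}
Define the sector
\begin{equation}
K=\{y_1e^{i\alpha_1}+y_2e^{i\alpha_2}:\ y_1,y_2\ge0\},\qquad \alpha_1=\delta-\nu/2,\quad \alpha_2=\delta+\nu/2 .
\label{K}
\end{equation}
By (\ref{angles}), $U_+$ is interior to $K$. The parallelogram $\Pi=K\cap(U_+-K)$ is a rectangle in the coordinates $(y_1,y_2)$. We now show that $f$ is cooperative on $\Pi$, that is, that its Jacobian in these coordinates has nonnegative off-diagonal entries.

These entries are $\Omega_{\alpha_1}/\sin\nu$ and $-\Omega_{\alpha_2}/\sin\nu$, where $\Omega_\alpha(U)=\im[e^{-i\alpha}f'(U)e^{i\alpha}]$. Writing $Ue^{-i\alpha}=\xi+i\eta$, we find from (\ref{AB})
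\begin{equation}
\Omega_\alpha(U)=\Omega_\alpha(0)+C(3\xi^2+\eta^2)+2S\xi\eta,\qquad
\Omega_\alpha(0)=\gamma S-C-h\sin(2\alpha+\beta).
\label{Omega}
\end{equation}

Consider first the upper edge, $\alpha=\alpha_2$. Here $\xi=y_2+Sy_1$ and $\eta=-Cy_1$, so
\[
\Omega_{\alpha_2}(U)=\Omega_{\alpha_2}(0)+C(y_1^2+4Sy_1y_2+3y_2^2).
\]
This has a strict maximum over $\Pi$ at $U_+$. Since $2\alpha_2+\beta=2\delta+\pi/2$, Eqs.(\ref{AB}) and (\ref{Bplus}) give $\Omega_{\alpha_2}(U_+)=\gamma S+(1+2m)C-\Gamma$. The identity
\[
[\gamma S+(1+2m)C]^2+T^2=\gamma^2+(1+2m)^2=\Gamma^2+G^2
\]
shows that this quantity is nonpositive when $T\ge G$.

On the lower edge, $\alpha=\alpha_1$, we have $\xi,\eta\ge0$ throughout $K$. It therefore suffices to show that $\Omega_{\alpha_1}(0)>0$. Let $s=\tan\beta$, $\rho=1/C$ and $d=\gamma-s$. Using $\Gamma he^{2i\delta}=(\gamma+i)(\gamma+im)$, we get
\[
E\equiv\Gamma\rho^2\,\Omega_{\alpha_1}(0)=\Gamma\rho(\gamma s-1)+(\gamma^2-m)(1-s^2)-2\gamma(1+m)s .
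\]
On the additional segment, $E=9-m-\sqrt{10}>0$. In general $\Gamma^2\rho^2=(1+\gamma s)^2+d^2$, whence $\Gamma\rho=1+\gamma s+d^2/(\Gamma\rho+1+\gamma s)$. Substituting this in the first term yields
\[
E=d\,(z-\varepsilon d)-(1+m)\rho^2,\qquad z=d-2ms,\qquad \varepsilon=\frac{1-\gamma s}{\Gamma\rho+1+\gamma s}.
\]
The condition $T\ge G$ reads $z\ge G\rho$. It implies $d\ge G\rho$, $\Gamma\ge1+2m$ and $\gamma z\ge G^2\ge2m$. If $\gamma s\ge1$, then $\varepsilon\le0$. Otherwise
\[
\varepsilon d\le\frac{(1-\gamma s)(z+2ms)}{2+2m}\le\frac{z-s(\gamma z-2m)}{2+2m}\le\frac{z}{2+2m}.
\]
In both cases
\[
E\ge\frac{1+2m}{2+2m}\,G^2\rho^2-(1+m)\rho^2=(4m^2+m-1)\rho^2 ,
\]
which is positive for $m\ge2/5$.

Thus, for all parameters in $\cal R$,
\begin{equation}
\Omega_{\alpha_1}>0\ \ \mbox{on }\Pi,\qquad \Omega_{\alpha_2}<0\ \ \mbox{on }\Pi\setminus\{U_+\}.
\label{coop}
\end{equation}

\section{Monotone fronts}
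\label{fronts}

\subsection{Auxiliary travelling waves}
\label{aux}

Consider the problem
\begin{equation}
U''-\sigma U'+f(U)=0,\qquad U(-\infty)=0,\quad U(+\infty)=U_+,\qquad U'\in K .
\label{wave}
\end{equation}
For $\sigma\ne0$ and $\beta\neq0$ it does not describe travelling waves of (\ref{U}). For $\sigma=0$, however, its solutions are precisely the monotone fronts. We use the following theorem \cite[Ch.~3]{VVV}.

{\it Let a smooth vector field $F$ be cooperative on a rectangle. Let the lower and upper corners be zeros of $F$ with stable Jacobians. Suppose that the other zeros in the rectangle are finite in number, and that their Jacobians are irreducible and have an eigenvalue with positive real part. Then $y''-\sigma y'+F(y)=0$ has a monotone solution joining the two corners for exactly one $\sigma$, and this solution is unique up to translation.}

The hypotheses hold by section \ref{sector}. The only other zeros that could lie in $\Pi$ are $\pm U_-$, and (\ref{coop}) gives irreducibility. Hence (\ref{wave}) defines a function $\sigma$ on $\cal R$, and a monotone front exists exactly where $\sigma=0$. The strong maximum principle, applied to $y_1'$ and $y_2'$, shows that $U'(x)$ is interior to $K$. Consequently $U(x)$ is interior to $\Pi$.

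The speed is locally bounded. Indeed, variation of constants gives $|U'|\le\max_\Pi|f|/|\sigma|$. Since $f'(0)$ is stable and cooperative, there is a linear form $\ell$, positive on $K\setminus\{0\}$, such that $\ell f'(0)$ is negative there. Then $y=\ell U$ satisfies $y''\ge\sigma y'$ as long as $|U|\le r_0$, for some small fixed $r_0$. So $y'\ge\sigma y$ at the point where $|U|=r_0$, and this bounds $\sigma$ from above. The same argument applied to $U_+-U$ bounds $\sigma$ from below. The upper bound persists as $m\to0$, and the lower bound as $m\to1$.

Next, the speed and the profile are continuous on $\cal R$. Take a sequence of parameters converging in $\cal R$, and normalise the waves by $|U(0)|=r_0$. Along a subsequence, the speeds converge and the profiles converge locally to a monotone solution starting at $0$. Suppose that it ends at $U_-$. Normalising near $U_+$ instead, we obtain a second monotone solution, from $U_-$ to $U_+$, with the same speed.

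Let $\ell$ now be the positive left eigenvector of $f'(U_-)$, whose eigenvalue is positive. For the first solution, $y=\ell(U_--U)>0$ satisfies $y''-\sigma y'<0$ near $+\infty$. Integrating to $+\infty$ gives $\sigma y<y'\le0$, so $\sigma<0$. For the second, $y=\ell(U-U_-)>0$ satisfies the same inequality near $-\infty$, which gives $\sigma y>y'\ge0$, so $\sigma>0$. This is a contradiction. Hence the limit is the unique solution of (\ref{wave}), and by monotonicity the convergence is uniform on the line.

\subsection{The modulus and the phase}

Write $U=\sqrt N e^{i\theta}$, with $\alpha_1<\theta<\alpha_2$. Both $U$ and $U'$ lie inside a sector of opening at most $\pi/2$. Therefore $N'>0$ and $N<1+m$.

Put $Ue^{-i\tau/2}=p+iq$; here $p>0$ for the same reason. Since $he^{-i\tau}=\gamma-im$, we have
\begin{equation}
e^{i(\beta-\tau/2)}f(U)=-(N-1+m)q+i[(N-1-m)p-2\gamma q].
\label{pq}
\end{equation}
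Consequently
\[
q''-\sigma q'=C(1+m-N)p+[2\gamma C-S(N-1+m)]\,q .
\]
The first term on the right is positive. So is the square bracket, because $T>0$. As $q(\pm\infty)=0$ and $q$ cannot have a positive maximum, we conclude that
\begin{equation}
q\le0,\qquad\mbox{that is,}\qquad -\nu/2<\alpha_1<\theta\le\tau/2<\nu/2 .
\label{theta}
\end{equation}

Now let $\sigma=0$, and let $j=\im(U^*U')=N\theta'$. Eq.(\ref{wave}) gives $j'/N=h\sin(2\theta+\beta)-\gamma S-C(N-1)$, whence
\[
(j'/N)'=2h\cos(2\theta+\beta)\,j/N-CN' .
\]
The cosine is positive by (\ref{theta}), so $j$ cannot have a negative minimum. Since $j(\pm\infty)=0$, we have $j\ge0$. Thus the phase of a monotone front is nondecreasing.

\subsection{A threshold inequality for fronts}
\label{threshold}

We keep $\sigma=0$, so that
\begin{equation}
e^{i\beta}U''+[i(N-1)-\gamma]U+hU^*=0 .
\label{stat}
\end{equation}
Multiply (\ref{stat}) by $U'$ and integrate over the line. The first term drops out. The second gives $-\frac h2(1+m)-\frac i2\int U^2\,dN$, and the real part of the third gives $\frac h2(1+m)$. Hence
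\begin{equation}
\int\im (U^2)\,dN=0 .
\label{id1}
\end{equation}
Next, multiply (\ref{stat}) by $U^*$ and separate the imaginary and real parts:
\begin{eqnarray*}
S(\tfrac12N''-|U'|^2)+Cj'+N(N-1)-h\im (U^2)&=&0,\\
C(\tfrac12N''-|U'|^2)-Sj'+N(h\cos2\theta-\gamma)&=&0 .
\end{eqnarray*}
We multiply the first equation by $N'$ and the second by $2j$, add, and integrate. The terms $N'N''$, $jj'$ and $j'N'+jN''$ are total derivatives. Using (\ref{id1}), we obtain
\begin{equation}
\frac{(1+m)^2(2m-1)}{6}=\int|U'|^2(SN'+2Cj)\,dx-2\int N^2(h\cos2\theta-\gamma)\,d\theta .
\label{id2}
\end{equation}
The first integral is nonnegative. In the second, $\theta$ is monotone and the integrand is positive only for $|\theta|<\tau/2$. This integral is therefore at most $(1+m)^2(m-\gamma\tau)\le(1+m)^2m^3/(3\gamma^2)$. Since $\gamma\ge G$, it follows that
\[
2m-1\ge-\frac{4m^3}{\gamma^2}\ge-\frac{m^2}{1+m},\qquad\mbox{or}\qquad 3m^2+m\ge1 .
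\]
Thus $\sigma$ does not vanish in the part of $\cal R$ where $m\le3/7$.

\subsection{The sign of the speed}

Let $m\to0$ along the segment $\beta=0$, $\gamma=3$, and suppose that $\sigma\ge0$ on a sequence. Normalising by $|U(0)|=r_0$, we obtain in the limit a bounded nonconstant solution with $h=\gamma$, $\sigma\ge0$ and $N'\ge0$. It satisfies
\[
\tfrac12N''=|U'|^2+\tfrac12\sigma N'+\gamma N(1-\cos2\theta)\ge|U'|^2 .
\]
A bounded convex function on the line is constant, so $U'=0$, a contradiction. Hence $\sigma<0$ for small $m$. The set ${\cal R}\cap\{m\le3/7\}$ is connected and contains no zeros of $\sigma$. So $\sigma<0$ on all of it.

Now take a sequence in $\cal R$ with $m\to1$, along which $\gamma$ converges and $\beta$ tends to a limit below $\pi/2$. Suppose that $\sigma\le0$. Normalising near $U_+$, we obtain a monotone solution with $m=1$, $\sigma\le0$ and $q\le0$. It joins $0$ to $U_+$, because $U_-$ has merged with $0$. The form $\ell w=\re[e^{i(\beta-\tau/2)}w]$ is positive on $K\setminus\{0\}$, since $\chi<\nu$. By (\ref{pq}), $y=\ell U$ satisfies $y''-\sigma y'=Nq\le0$. Integration from $-\infty$ gives $y'\le\sigma y\le0$, although $y$ rises from $0$ to $\ell U_+>0$. This is again a contradiction.

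We have shown that, in $\cal R$,
\begin{equation}
\sigma<0\ \ \mbox{for }m\le3/7,\qquad \sigma>0\ \ \mbox{for $m$ near 1, locally uniformly in $(\beta,\gamma)$}.
\label{signs}
\end{equation}

\section{Continuability of the front}
\label{contin}

In this section we show that the wave is nondegenerate and find the signs of $\partial\sigma/\partial h$ and $\partial\sigma/\partial\beta$. We need a second result from the theory of cooperative systems \cite[Ch.~4]{VVV}.

{\it Let ${\cal L}=\partial_x^2-\sigma\partial_x+M(x)$, where $M(x)$ has positive off-diagonal entries and tends to stable matrices as $x\to\pm\infty$. Suppose that ${\cal L}w=0$ has a decaying solution with positive components. Then its multiples are the only bounded solutions of ${\cal L}w=\lambda w$ with $\re\lambda\ge0$, and the adjoint equation has a decaying solution with positive components.}

\subsection{The adjoint zero mode}

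We apply this result to ${\cal L}=\partial_x^2-\sigma\partial_x+f'(U)$ and its zero mode $U'$, using a sector wider than $K$. Let $\alpha_0=-\beta-\nu/2$. Then $\Omega_{\alpha_0}(0)=\gamma S-C+h>0$. By (\ref{theta}), $0<\theta-\alpha_0<\pi/2$, so Eq.(\ref{Omega}) gives $\Omega_{\alpha_0}(U(x))>0$. Also $\alpha_2-\alpha_0=\delta+\pi/2<\pi$. Hence $f'(U(x))$ has positive off-diagonal entries in the basis $e^{i\alpha_0},e^{i\alpha_2}$ as well.

It follows that the kernel of $\cal L$ is spanned by $U'$, and that the adjoint zero mode $V$ can be chosen so that
\begin{equation}
\langle V(x),e^{i\alpha}\rangle>0\qquad\mbox{for all $x$ and all }\alpha_0\le\alpha\le\alpha_2 .
\label{V}
\end{equation}
By (\ref{theta}), the arguments of $U'$, $e^{-i\beta}U'$ and $e^{-i\beta}U^*$ all lie in this range. Therefore
\begin{equation}
\int\langle V,U'\rangle\,dx>0,\qquad M_0\equiv\int\langle V,e^{-i\beta}U'\rangle\,dx>0,\qquad
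\int\langle V,e^{-i\beta}U^*\rangle\,dx>0 .
\label{three}
\end{equation}

The operator $\cal L$ is Fredholm of index zero on bounded continuous functions. By the first inequality in (\ref{three}) and the implicit function theorem, the pair $(U,\sigma)$ continues smoothly to all nearby parameters, including those outside $\cal R$. The continuation is locally unique up to translation, and it still joins the hyperbolic states $0$ and $U_+$. Inside $\cal R$ it coincides with the monotone wave, by the continuity proved in section \ref{aux}.

If a dot denotes the derivative in a parameter, Fredholm's alternative gives $\dot\sigma\int\langle V,U'\rangle dx=\int\langle V,\dot f\rangle dx$. Since $\partial_hf=e^{-i\beta}U^*$, we obtain
\begin{equation}
\partial\sigma/\partial h>0 .
\label{sh}
\end{equation}

\subsection{Dependence on the diffusion coefficient}

Let $\sigma=0$. Then $\partial_\beta f=-if=iU''$, so $\partial\sigma/\partial\beta$ has the sign of
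\[
M_1=\int\langle V,iU''\rangle\,dx .
\]
Property (\ref{V}) does not determine the sign of this integrand, and we use a Wronskian instead. The functions $P=U'$ and $Y=V^*$ satisfy
\[
P''+AP+BP^*=0,\qquad Y''+AY+B^*Y^*=0 .
\]
Hence $(YP'-Y'P)'=2i\im(B^*VP)$. As both functions decay, $YP'-Y'P=i{\cal W}$ with $\cal W$ real, and $M_1=-\frac12\int{\cal W}\,dx$. Introducing the angle $\Theta=\arg P+\arg V-\arg B$, we arrive at the system
\begin{equation}
{\cal W}'=2|BVP|\sin\Theta,\qquad
\Theta'=\frac{\langle V,P\rangle}{|VP|^2}\,{\cal W}-(\arg B)' .
\label{pend}
\end{equation}

Two facts about this system are needed. The first is that $\arg B$ increases. Since $|\theta|<\pi/4$, the number $h+iU^2$ lies in the upper half-plane, and
\[
(\arg B)'=2|B|^{-2}\,[\,h\re(UU')+Nj\,].
\]
Here $j\ge0$. The argument of $UU'$ lies between $2\alpha_1>-\pi/2$ and $\tau/2+\alpha_2=(\nu+\chi+2\tau)/2$, which is less than $\pi/2$ by (\ref{angles}). So $(\arg B)'>0$, and by (\ref{Bplus}) $\arg B$ rises from $-\beta$ to $2\delta-\beta$.

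The second is that $|\Theta|<\pi$. Indeed, (\ref{V}) gives $\alpha_2-\pi/2<\arg V<\nu/2$, while $\alpha_1<\arg P<\alpha_2$. Together with the range of $\arg B$, this yields $\beta-\pi/2<\Theta<\delta+\pi/2$.

Suppose now that $\cal W$ is negative somewhere, and take a maximal interval on which this is so. On it $\Theta$ decreases, by (\ref{pend}). On the other hand, $\cal W$ tends to zero at both ends of the interval. So ${\cal W}'$ is negative at some point and positive at a later one. This requires $\Theta$ to pass from a negative to a positive value, which is impossible. Hence ${\cal W}\ge0$. If $\cal W$ vanished identically, (\ref{pend}) would give $\Theta\equiv0$ and $\Theta'<0$ at once. Thus
\begin{equation}
M_1<0,\qquad\mbox{and}\qquad \partial\sigma/\partial\beta<0\ \ \mbox{wherever }\sigma=0 .
\label{sb}
\end{equation}

\section{The $h$ vs $c$ diagram}
\label{diagram}

We can now prove Theorem 1. For fixed $\gamma$ and $h$, the admissible values of $\beta$ form an interval, because $T$ decreases with $\beta$. By (\ref{sb}), $\sigma$ has at most one zero in it. For fixed $\beta$ and $\gamma$ the admissible $h$ also form an interval, and (\ref{sh}) allows at most one zero there. The implicit function theorem shows that $h_M$ is smooth, with $\partial h_M/\partial\beta>0$, that is, $\partial h_M/\partial c<0$. The remaining claims of part (a) were established in section \ref{fronts}.

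Next, fix $c$. If $\gamma C\ge3S+\sqrt8$, which is the condition in part (b), then every $m$ in $[2/5,1)$ is admissible. By (\ref{signs}), $\sigma$ has a zero. On a bounded range of $\gamma$, Eq.(\ref{signs}) also keeps the zeros away from $m=2/5$ and from $m=1$. Since $\sigma$ is continuous, the set of $\gamma$ admitting a zero is closed. It therefore has a least element $\gon$.

By (\ref{sh}), the curve $\sigma=0$ continues smoothly through $\gamma=\gon$, with $2/5<m<1$. If one of its points with $\gamma$ slightly below $\gon$ had $T\ge G$, the front there would be monotone. This would contradict the minimality of $\gon$. So $0<T<G$ at all such points, and $T=G$ at $\gon$. Theorem 1 is proved.

\section{Continuation and stability of long pulses}
\label{pulses}

Fix the parameters as in Theorem 2, with $\cl=\cot\beta$, and denote the front by $\Phi$. By continuity from $\gamma=\gon$, the kernel of ${\cal L}=\partial_x^2+f'(\Phi)$ is still spanned by $\Phi'$, and $M_0>0>M_1$. The linearisation of (\ref{U}) about the front is ${\cal T}=e^{i\beta}{\cal L}$. When discussing spectra we regard it as a real $2\times2$ matrix operator and complexify. Its zero eigenvalue is algebraically simple, because $M_0\ne0$.

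\subsection{The method}
\label{method}

An even pulse centred at $x=L$ is a solution on $(-\infty,L]$ with $U'(L)=0$. Both its construction and its spectrum reduce to the linear problem
\begin{equation}
({\cal T}-\lambda)w+\mu g=F,\qquad \langle\Phi'(0),w(0)\rangle=\zeta ,
\label{border}
\end{equation}
for a bounded function $w$ and a number $\mu$. Here $g$ is a fixed bounded function. The parameter $\lambda$ ranges over a compact subset of $\re\lambda\ge0$ or over a small disc about the origin.

Suppose that (\ref{border}) is uniquely solvable on the whole line. We claim that it is then uniquely solvable on $(-\infty,L]$ for large $L$, with either $w'(L)$ or $w(L)$ prescribed. Moreover, the bounds in the supremum norm are uniform in $L$ and $\lambda$.

The half-line problem has index zero, so only the bound needs proof. If it failed, there would be a sequence with $L\to\infty$, $\|w\|+|\mu|=1$ and data tending to zero. Its local limit solves the homogeneous problem on the line. Hence $\mu\to0$ and $w\to0$ locally. Now recentre at points where $|w|\ge1/2$. In the limit we get a nonzero bounded solution of the constant-coefficient problem at $0$ or at $U_+$. It is defined either on the line, or on a half-line with a homogeneous Neumann or Dirichlet condition, in which case reflection extends it to the line. This contradicts the stability of the two backgrounds, and the claim follows. It is clearly preserved under uniformly small changes of the coefficients.

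\subsection{The branch of pulses}

Changing $\beta$ to $\beta+\epsilon$ turns the stationary equation into $U''+e^{-i\epsilon}f(U)=0$. Let $r=\Phi-U_+$. Both $r$ and $V$, with their derivatives, are $O(e^{-ax})$ on the whole line. We look for a solution on $(-\infty,L]$ in the form
\[
U(x)=\Phi(x)+r(2L-x)+w(x),\qquad w'(L)=0,\qquad\langle\Phi'(0),w(0)\rangle=0 .
\]
Then $U'(L)=0$. For $w=0$ and $\epsilon=0$, the residual is
\[
f(\Phi+\tilde r)-f(\Phi)-f(U_++\tilde r)=O(|r|\,|\tilde r|)=O(e^{-2aL}),\qquad \tilde r(x)=r(2L-x).
\]
Up to small terms, the linearisation in $(w,\epsilon)$ is ${\cal L}w+i\epsilon\Phi''$. This corresponds to (\ref{border}) with $\lambda=0$ and $g=ie^{i\beta}\Phi''$, which is uniquely solvable on the line because $M_1\ne0$. The contraction principle gives a locally unique solution with $\|w\|+|\epsilon|=O(e^{-2aL})$. It decays as $x\to-\infty$, since it remains near the hyperbolic state $0$. Reflection about $x=L$ produces the pulse.

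To find $\epsilon$, put $u=U-\Phi=\tilde r+w$. Then
\[
{\cal L}u+i\epsilon\Phi''=O(|u|^2+|\epsilon||u|+\epsilon^2).
\]
Take the scalar product with $V$ and integrate over $(-\infty,L]$. The right-hand side contributes $O(e^{-3aL})$, the largest term being $\int|V||\tilde r|^2dx$. On the left we integrate by parts and use $u'(L)=-r'(L)$ and $u(L)=r(L)+O(e^{-2aL})$. This gives
\begin{equation}
M_1\,\epsilon=\frac{d}{dL}\langle V(L),r(L)\rangle+O(e^{-3aL}).
\label{eps}
\end{equation}

Let $\kappa=a+ib$. Viewed as real two-component vectors, the tails are
\[
r=\re({\bf r}\,e^{-\kappa x})+O(e^{-2ax}),\qquad V=\re({\bf v}\,e^{-\kappa x})+O(e^{-2ax}),
\]
where $\bf r$ and $\bf v$ are right and left eigenvectors of $f'(U_+)$ with the eigenvalue $-\kappa^2$. Neither is zero: both decaying exponents have real part $-a$, so no nontrivial solution decays faster. The eigenvalue is simple and nonreal, whence ${\bf v}\cdot{\bf r}\neq0$ and ${\bf v}\cdot{\bf r}^*=0$. Eq.(\ref{eps}) becomes
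\begin{equation}
\epsilon(L)=-M_1^{-1}\re\left(\kappa\,({\bf v}\cdot{\bf r})\,e^{-2\kappa L}\right)+O(e^{-3aL}).
\label{eps2}
\end{equation}
Since $c(L)=\cot(\beta+\epsilon)$, this is Eq.(\ref{snake}), with $\Lambda\neq0$.

To differentiate the expansion, let $|L-\hat L|\le1$ and stretch $[\hat L-3,\hat L]$ smoothly onto $[\hat L-3,L]$. The problem is then posed on a fixed interval and depends smoothly on $L$. The $L$-derivatives of the operator, the residual and the boundary terms obey the same bounds as these quantities themselves. So the same is true of $w$, $\epsilon$ and the remainder in (\ref{eps2}). It follows that, for large $L$, the zeros $L_n$ of $c'(L)$ are simple, with
\begin{equation}
L_n=\frac{\pi n}{2b}+\mbox{const}+O(e^{-aL_n}),\qquad
\frac{c(L_{n+1})-\cl}{c(L_n)-\cl}\to-e^{-\pi a/b}.
\label{folds}
\end{equation}
This proves Theorem 2(a).

\subsection{Stability}

Let ${\cal T}_L$ be the linearisation about the pulse. Its essential spectrum is that of the zero background. Its coefficients are uniformly bounded and $\cos\beta>0$, so its eigenvalues with $\re\lambda\ge0$ lie in a fixed bounded set. Even and odd eigenfunctions solve the problem on $(-\infty,L]$ with the Neumann and the Dirichlet condition, respectively. On this half-line the coefficients of ${\cal T}_L$ and $\cal T$ differ by $O(e^{-aL})$.

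Take $g=\Phi'$ in (\ref{border}). The problem on the line is uniquely solvable for $\lambda$ near zero, since $M_0\ne0$. It is also uniquely solvable at any $\lambda$ outside the spectrum of $\cal T$: there a homogeneous solution has $w=\mu\Phi'/\lambda$, and the second condition forces $\mu=0$. So, for a spectrally stable front, section \ref{method} applies in the whole relevant part of $\re\lambda\ge0$.

Solve (\ref{border}) with ${\cal T}_L$ in place of $\cal T$, with $F=0$, $\zeta=|\Phi'(0)|^2$ and either homogeneous boundary condition. The resulting analytic function $\mu_L(\lambda)$ vanishes precisely at the eigenvalues of the corresponding parity, counted with multiplicity. The pair $(w,\mu)=(\Phi',\lambda)$ solves the problem up to $o(1)$, so $\mu_L(\lambda)=\lambda+o(1)$ uniformly. By Rouch\'e's theorem, each parity contributes exactly one eigenvalue near the origin, and it is simple and real. For a spectrally stable front there are no others in $\re\lambda\ge0$. The odd eigenvalue is the translational zero.

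It remains to locate the even eigenvalue $\lambda_L$. Differentiating along the branch, we see that $D=\partial_LU+U'$ satisfies
\[
{\cal T}_LD=-\epsilon'(L)\,ie^{i(\beta+\epsilon)}U'',\qquad D'(L)=0,\qquad D(0)=\Phi'(0)+o(1).
\]
Let $(w_1,\mu_1)$ solve the Neumann problem with $\lambda=0$, $F=ie^{i(\beta+\epsilon)}U''$ and $\zeta=0$. Multiplying its equation by $e^{-i\beta}$ and pairing with $V$, we get $\mu_1=M_1/M_0+o(1)$. The pair $(D+\epsilon'w_1,\ \epsilon'\mu_1)$ solves the problem with $F=0$ and $\zeta=|\Phi'(0)|^2+o(1)$. Hence $\mu_L(0)=[M_1/M_0+o(1)]\,\epsilon'(L)$. Since $d\mu_L/d\lambda\to1$ near the origin and $c'=-(1+c^2)\epsilon'$,
\begin{equation}
\lambda_L=\left[\frac{M_1}{(1+\cl^2)M_0}+o(1)\right]c'(L).
\label{lambda}
\end{equation}
The coefficient is negative, by (\ref{three}) and (\ref{sb}).

Eq.(\ref{U}) is semilinear parabolic, so the principle of linearised stability applies in $H^1$ \cite[Ch.~5]{Henry}. A positive eigenvalue implies instability. If zero is a simple eigenvalue and the rest of the spectrum lies in $\re\lambda\le\mbox{const}<0$, nearby solutions converge exponentially to a translate of the pulse. This proves Theorem 2(b).

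\subsection{Multistability}

For $\beta=0$ we have ${\cal T}={\cal L}$. The result quoted at the start of section \ref{contin} then shows that every monotone front is spectrally stable. Spectral stability persists under small changes of the parameters, since the operators are uniformly sectorial and the zero eigenvalue is simple and fixed by translation invariance.

As $\cl\to\infty$, the values $\gon(\cl)$ stay bounded by Theorem 1(b), and $m$ stays away from 1 by (\ref{signs}). By section \ref{aux}, any sequence of the corresponding fronts has a subsequence converging uniformly to a monotone front with $\beta=0$. Hence the front at $\gon(\cl)$ is spectrally stable for all $\cl$ above some $c_0$. So is its continuation to nearby $\gamma$.

For these $\cl$, every second segment between consecutive turning points is stable. On each segment $c(L)$ is monotone and passes through $\cl$, which gives infinitely many stable pulses at $c=\cl$. By (\ref{snake}) and (\ref{folds}), the $n$th segment reaches a distance of order $e^{-\pi an/b}$ on either side of $\cl$. A given $c$ is therefore attained on $(b/\pi a)\ln(1/|c-\cl|)+O(1)$ segments, of which half are stable. This is Eq.(\ref{count}), and the proof of Theorem 2 is complete.

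\section{Concluding remarks}
\label{concl}

We have shown that the stationary parametrically driven Ginzburg-Landau equation obeys a comparison principle in the explicit region $T\ge G$, $2/5\le m<1$. This provides a nondegenerate stationary front for every value of the diffusion coefficient. The driving strength at which the front exists decreases strictly with $c$, which proves the conjecture of \cite{BCM} for monotone fronts in this region.

Just outside the region, the front generates the infinite sequence of pulses and turning points whose first members were computed in \cite{BCM}, at other parameter values. The rate of accumulation (\ref{folds}) and the coefficient in (\ref{count}) are explicit in $\cl$, $\gamma$ and $h$. All the conditions used in section \ref{pulses} are open, and $\partial h_M/\partial c\neq0$. So the transition, and the multistability for large $\cl$, occur for open sets of pairs $(\gamma,h)$.

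Several questions are not settled here. For $\cl<c_0$ we have proved that a real eigenvalue changes sign at each turning point, but we have not excluded other unstable eigenvalues of the front. We have no numerical value for $c_0$ or for the width of the interval below $\gon$; in particular, the values $\gamma=0.5$, $h=0.8$ of \cite{BCM} are not shown to be covered. Nor have we shown that the long pulses connect to the Schr\"odinger soliton at $c=0$. Finally, the uniqueness conjecture remains open for fronts that are not monotone.

\end{document}
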